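# A short proof of Keller's conjecture for finite-dimensional algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Keller's map from singular Hochschild cohomology to the Hochschild cohomology of the dg singularity category lifts to the $B_\infty$-level for every finite-dimensional algebra over a field. The lift is invertible when the semisimple quotient is separable. This contains the theorem of Xi and Zhang for split algebras. The proof rests on the observation that Wang's braces act on the singular Yoneda algebra of a module.

## 1. Introduction

Let $A$ be a finite-dimensional algebra over a field $k$, and let $\mathbf S_{\rm dg}(A)$ be the dg singularity category of left $A$-modules. Wang [W] constructed a $B_\infty$-algebra $\overline C^*_{{\rm sg},L}(A^{\rm op})$ that computes singular Hochschild cohomology. Keller [K3] constructed a canonical map
$$\eta_A:\mathrm{HH}^*_{\rm sg}(A^{\rm op},A^{\rm op})\longrightarrow \mathrm{HH}^*(\mathbf S_{\rm dg}(A),\mathbf S_{\rm dg}(A))$$
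and conjectured that it lifts to the homotopy category $\mathrm{Ho}(B_\infty)$.

**Previous results.** Chen, Li and Wang [CLW] proved that the two $B_\infty$-algebras are isomorphic in $\mathrm{Ho}(B_\infty)$ for radical square zero quiver algebras. They also showed that this property is invariant under one-point (co)extensions and singular equivalences with level. Xi and Zhang [XZ] proved the conjecture, including compatibility with $\eta_A$, for all split algebras. To my knowledge theirs is the only previous proof. It reduces to basic algebras without sinks, twists the morphism of [CLW], and controls the twist by a nilpotence estimate in a dg Leavitt algebra. It then follows $\eta_A$ through each of these steps.

**Theorem.** *For every finite-dimensional algebra $A$ over a field $k$, there is a morphism*
$$F_A:\overline C^*_{{\rm sg},L}(A^{\rm op})\longrightarrow C^*(\mathbf S_{\rm dg}(A))$$
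*in $\mathrm{Ho}(B_\infty)$ that induces $\eta_A$ on cohomology. If $A/\operatorname{rad}A$ is separable over $k$, in particular if $A$ is split, then $F_A$ is an isomorphism.*

**What is new.** The morphism is constructed directly from Wang's complex, in the same way for all $A$ (Proposition 6). No quivers, relative complexes, perturbation theory or reductions of $A$ are needed. The statement for non-split algebras is also new, as far as I know.

Besides standard facts on dg Morita equivalences and dg quotients [K1, D, CW2], we use the two theorems that underlie the statement of the conjecture.

* **Wang** ([W, Theorem 5.1]; see also [CLW, §8]). The operations recalled in §3 make $\overline C^*_{{\rm sg},L}(A^{\rm op})$ a brace $B_\infty$-algebra.
* **Keller** ([K3, Theorem 1.1], with [ELS, Theorem A]). The map $\eta_A$ recalled in §6 is well defined, and it is bijective if $A/\operatorname{rad}A$ is separable.

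**Credit for ideas.** Describing braces by actions on bar constructions goes back to Getzler and Jones [GJ]. Changing sides with the antipode is from [CLW, Theorem 5.10]. The singular Yoneda algebra is due to Chen and Wang [CW1]. The idea of comparing with a cap product through the homotopy $h_f$ of §6 is from [XZ, §3.2]; here the comparison needs checking in only one degree. No result of [XZ] is used.

## 2. Actions on bar constructions

Gradings are cohomological, commutators are graded, and the Koszul sign rule is in force. Coalgebras are conilpotent, with counit $\epsilon$ and coaugmentation $1$.

For a dg coalgebra $K$ and a dg algebra $T$, the complex $\operatorname{Hom}(K,T)$ is a dg algebra, with convolution product $*$ and differential $\partial$. A *twisting cochain* is an element $t$ of degree $1$ with $t(1)=0$ and $\partial t=t*t$. It gives a new differential $\partial_t=\partial-[t,-]$.

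Let $\mathsf BT=\bigoplus_{n\ge0}(sT)^{\otimes n}$ be the bar construction. Its universal twisting cochain $\tau$ sends $s\phi$ to $\phi$ and vanishes on words of length other than one. Composition with $\tau$ identifies dg coalgebra maps $K\to\mathsf BT$ with twisting cochains $K\to T$. The Hochschild cochain algebra is
$$C(T)=(\operatorname{Hom}(\mathsf BT,T),\partial_\tau).$$
The same formula defines $C(T,N)$ for a dg bimodule $N$. (Our bar differential is the negative of that in [XZ]. The Hochschild differential is the same, and so are the notions below.)

A *brace $B_\infty$-algebra* is a dg algebra $V$ with operations
$$f\{\omega\}=f\{g_1,\dots,g_r\}\quad\text{for }\omega=sg_1\otimes\dots\otimes sg_r\in\mathsf BV,\qquad f\{1\}=f,$$
such that $\mathsf BV$ is a dg bialgebra for the product determined by
$$\tau(\omega\omega')=\tau(\omega)\{\omega'\}+\epsilon(\omega)\tau(\omega').\tag{1}$$
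A *$B_\infty$-morphism* $V\to V'$ is a dg bialgebra map $F:\mathsf BV\to\mathsf BV'$. Its *linear part* is the chain map $F_1f=\tau F(sf)$.

By an *action* of a dg bialgebra on a dg coalgebra we mean a unital module structure whose structure map is a map of dg coalgebras.

**Lemma 1.** *A left action of a dg bialgebra $K$ on $\mathsf BT$ gives a dg bialgebra map $F:K\to\mathsf BC(T)$ such that $(\tau F\omega)(w)=\tau(\omega\cdot w)$ whenever $\epsilon(\omega)=0$.*

*Proof.* First let $K$ be any dg coalgebra. A dg coalgebra map $K\otimes\mathsf BT\to\mathsf BT$ with $1\otimes w\mapsto w$ is the same as a twisting cochain
$$\tau\epsilon+\varphi\in\operatorname{Hom}(K,\operatorname{Hom}(\mathsf BT,T)),\qquad\varphi(1)=0.$$
Its equation is $\partial\varphi-[\tau\epsilon,\varphi]=\varphi*\varphi$, which says that $\varphi:K\to C(T)$ is a twisting cochain. So such maps correspond bijectively to dg coalgebra maps $K\to\mathsf BC(T)$.

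The universal map $\mathsf BC(T)\otimes\mathsf BT\to\mathsf BT$ inserts a sequence of cochains into a word. The usual braces on $C(T)$ are $c\{\omega\}(w)=c(\omega\cdot w)$, and (1) says precisely that the universal map is an action.

A left action of $K$ therefore gives $F$ with $F(\omega)\cdot w=\omega\cdot w$. The dg coalgebra maps $\omega\otimes\omega'\mapsto F(\omega\omega')$ and $\omega\otimes\omega'\mapsto F(\omega)F(\omega')$ correspond to the same map $K\otimes K\otimes\mathsf BT\to\mathsf BT$. Hence they are equal. ∎

**Lemma 2.** *Let $K$ be a dg bialgebra and $T$ a dg algebra. Let $t:K\to T$ have degree $1$, with $t(1)=0$. Let $\alpha:T\to\operatorname{Hom}(K,T)$ have degree $0$, write $\alpha(\phi)(\omega)=\phi\{\omega\}$, and assume $\phi\{1\}=\phi$. Then*
$$\tau(w\cdot\omega)=\tau(w)\{\omega\}+\epsilon(w)t(\omega)\tag{2}$$
*defines a right action of $K$ on $\mathsf BT$ if and only if the following hold:*

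* (a) *$t$ is a twisting cochain;*
* (b) *$\alpha$ is multiplicative;*
* (c) *$\alpha d=\partial_t\alpha$;*
* (d) *$\phi\{\omega\}\{\omega'\}=\phi\{\omega\omega'\}$ and $t(\omega\omega')=t(\omega)\{\omega'\}+\epsilon(\omega)t(\omega')$.*

*Proof.* The right side of (2) is the element $\kappa=\alpha\tau+t\epsilon$ of $\operatorname{Hom}(\mathsf BT,\operatorname{Hom}(K,T))$. Using $\partial\tau=\tau*\tau$, we get
$$\partial\kappa-\kappa*\kappa=(\partial t-t*t)\epsilon+(\partial_t\alpha-\alpha d)\tau+\big(\alpha(\tau*\tau)-\alpha\tau*\alpha\tau\big).$$
The three terms are supported on words of length $0$, $1$ and $2$. So (2) defines a dg coalgebra map if and only if (a)–(c) hold. This map satisfies $w\cdot1=w$. Associativity can be checked after applying $\tau$, where it reads
$$\tau(w)\{\omega\}\{\omega'\}+\epsilon(w)\big(t(\omega)\{\omega'\}+\epsilon(\omega)t(\omega')\big)=\tau(w)\{\omega\omega'\}+\epsilon(w)t(\omega\omega').$$
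This is (d). ∎

Comparing (1) with (2), we see that *every brace $B_\infty$-algebra $V$ satisfies (a)–(d), with $K=\mathsf BV$, $T=V$ and $t=\tau$.* We write $\alpha_V$ for its map $\alpha$.

**Corollary 3.** *Let $V$ be a brace $B_\infty$-algebra and $S$ a dg algebra. Suppose that $\alpha,t$ satisfy the conditions of Lemma 2 for $K=\mathsf BV$ and $T=S^{\rm op}$. Then there is a $B_\infty$-morphism $F:V\to C(S)$ with*
$$(F_1f)(1)=t(sf),\qquad (F_1f)(s\phi)=-(-1)^{(|f|-1)(|\phi|-1)}\phi\{f\},\tag{3}$$
*and $F_1f$ vanishes on longer words.*

*Proof.* The twisting cochain $-\tau:(\mathsf BT)^{\rm cop}\to S$ identifies the co-opposite coalgebra $(\mathsf BT)^{\rm cop}$ with $\mathsf BS$, by signed reversal of words.

Since $K$ is conilpotent, it has an antipode $\varsigma$. This is a chain map that reverses products and coproducts, and $\varsigma(sf)=-sf$. Hence
$$\omega\cdot w=(-1)^{|\omega||w|}\,w\cdot\varsigma(\omega)$$
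is a left action of $K$ on $(\mathsf BT)^{\rm cop}$. Lemma 1 gives $F$, with $(F_1f)(w)=(-1)^{|sf||w|}\tau(w\cdot sf)$ for $w\in\mathsf BT$. The word $s\phi\in\mathsf BS$ corresponds to $w=-s\phi$, so (2) gives (3). ∎

## 3. Wang's complex

Put $\Lambda=A^{\rm op}$, so that left $A$-modules are right $\Lambda$-modules. If $\dim\Lambda\le1$, both complexes in the Theorem are acyclic and there is nothing to prove. So assume that $U=s(\Lambda/k1)$, which lies in degree $-1$, is nonzero. Write $U^m=U^{\otimes m}$.

Let $\mathrm{Bar}=\bigoplus_N\Lambda\otimes U^N\otimes\Lambda$ be the normalized bar resolution. Let $\Omega^p$ be the cokernel of $\mathrm{Bar}^{-p-1}\to\mathrm{Bar}^{-p}$, placed in degree $-p$, and let $\pi_p:\mathrm{Bar}\to\Omega^p$ be the projection. It restricts to the usual bijections
$$\Lambda\otimes U^p\otimes1\xrightarrow{\ \sim\ }\Omega^p\xleftarrow{\ \sim\ }1\otimes U^p\otimes\Lambda.\tag{4}$$
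Using the first one, put
$$V_p=\operatorname{Hom}_{\Lambda^e}(\mathrm{Bar},\Omega^p)=\bigoplus_m\operatorname{Hom}(U^m,\Lambda\otimes U^p),\qquad \delta f=-(-1)^{|f|}fd.$$
An element of the $m$-th summand has *type* $(m,p)$ and degree $m-p$. Wang's complex $V=\overline C^*_{{\rm sg},L}(\Lambda)$ is the union of the $V_p$ along the injections $f\mapsto f\otimes1_U$.

In the same way, let
$$L=\varinjlim_p\bigoplus_m\operatorname{Hom}(U^m,U^p).$$
An element of type $(m,p)$ acts on the first $m$ letters of any sufficiently long word, and composition makes $L$ a graded algebra. With the cup product, $V$ is the graded algebra
$$V=\Lambda\otimes L^{\rm op},\qquad (a\otimes l)\cup(a'\otimes l')=(-1)^{|l||l'|}aa'\otimes l'l.$$
We identify $L$ with $1\otimes L\subset V$.

For $g\in V$ of type $(n,q)$, let $\bar g\in L$ be its composite with $\Lambda\otimes U^q\to U^{q+1}$, $a\otimes v\mapsto s\bar a\otimes v$. Put $\bar g^{(i)}=1_{U^i}\otimes\bar g$. The braces are defined graphically in [W, §5] and [CLW, §8]. Written out for $f$ of type $(m,p)$, they are
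$$f\{g_1,\dots,g_r\}=\sum\pm\ \bar g_1^{(i_1)}\cup\dots\cup\bar g_j^{(i_j)}\cup f\cup\bar g_{j+1}^{(i_{j+1})}\cup\dots\cup\bar g_r^{(i_r)}.\tag{5}$$
The sum runs over $0\le j\le r$, over $0\le i_1<\dots<i_j<m$, and over $p>i_{j+1}\ge\dots\ge i_r\ge0$. The sign is $(-1)^{r-j+|f|(|\bar g_1|+\dots+|\bar g_j|)}$.

Choose a linear section $\gamma:U\to\Lambda$ of $a\mapsto s\bar a$. It is an element of $V$ of type $(1,0)$. Put $\gamma^2=\gamma\cup\gamma$. We need only four consequences of the definitions.

**(W1)** For $a\in\Lambda$ and $l\in L$, we have $l\{\omega\}\in L$ and $(a\otimes l)\{\omega\}=a\otimes l\{\omega\}$. Also $1\{\omega\}=\epsilon(\omega)1$.

**(W2)** For $l\in L$ of type $(m,p)$,
$$l\{g\}=\sum_{i<m}l\,\bar g^{(i)}-(-1)^{|l||\bar g|}\sum_{i<p}\bar g^{(i)}\,l.$$

**(W3)** $\gamma\{\omega\}-\epsilon(\omega)\gamma-\tau(\omega)\in1\otimes L$ for all $\omega\in\mathsf BV$.

**(W4)** $\delta f=-[\gamma,f]-(-1)^{|f|}f\{\gamma^2\}$, where the commutator is for the cup product.

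(W1) and (W2) are read off from (5). For (W3), note that $\gamma\{g_1,\dots,g_r\}=0$ when $r\ge2$, and that $\gamma\{g\}$ is $g$ with each coefficient $a$ replaced by $\gamma(s\bar a)\in a+k1$.

For (W4), lift letters to $\Lambda$ by $\gamma$ and put $\nu=\overline{\gamma^2}$, so that $\nu(s\bar a\otimes s\bar b)=-s\overline{ab}$. The bar differential is then
$$d=d'+\sum_i\nu^{(i)}+d'',\tag{6}$$
where $d'$ and $d''$ are the signed first and last faces. For $f$ of type $(m,p)$, the three terms contribute to $fd$ respectively
$$(-1)^{|f|}\gamma\cup f,\qquad\sum_{i<m}f\nu^{(i)},\qquad-f\cup\gamma-(-1)^{|f|}\sum_{i<p}\nu^{(i)}f.$$
The last expression comes from applying $\pi_pd=0$ to $f(u)\otimes s\bar a\otimes1$. By (W2), the sum is $(-1)^{|f|}[\gamma,f]+f\{\gamma^2\}$, which proves (W4).

*Remark (a check on (5) and its signs).* Let $e_i:\mathsf BV\to V$ send $1$ to $1$, $sg$ to $\bar g^{(i)}$, and longer words to $0$. Then (5) says
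$$\alpha_V(f)=e_0*\dots*e_{m-1}*f\epsilon*e_{p-1}^{-1}*\dots*e_0^{-1},$$
a formula familiar from endomorphisms of Cuntz algebras. The right side is multiplicative in $f$, as are Wang's braces by Lemma 2(b). The algebra $L$ is generated by dual bases $u_i:k\to U$ and $\xi_i:U\to k$, and the row $(u_i)$ is inverse to the column $(\xi_i)$. So (5) is forced by its simplest cases: all braces of $a\in\Lambda$ vanish, $\xi_i\{g\}=\xi_i\bar g$, and the higher braces of $\xi_i$ vanish.

## 4. The singular Yoneda algebra

Let $M$ be the right module $\Lambda/\operatorname{rad}\Lambda$. Its bar resolution $P=M\otimes_\Lambda\mathrm{Bar}$ has the term $P_N=M\otimes U^N\otimes\Lambda$ in degree $-N$. Put
$$E_p=\operatorname{Hom}_\Lambda(P,P/P_{<p}),\qquad E=E_0,\qquad\widehat E=\varinjlim_pE_p.$$
Thus $\widehat E$ is the quotient of the dg algebra $E$ by the ideal of maps with finitely many nonzero components.

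Define the graded algebra
$$S=\operatorname{End}_k(M)\otimes L=\bigcup_pS_p,\qquad S_p=\bigoplus_m\operatorname{Hom}(M\otimes U^m,M\otimes U^p),$$
and its subalgebra $Y=S_0$. Put $R=\operatorname{End}_k(M)^{\rm op}$. The module structure $\Lambda\to R$ gives a map of graded algebras
$$\chi:V=\Lambda\otimes L^{\rm op}\longrightarrow R\otimes L^{\rm op}=S^{\rm op}.$$
By (W1), we can define braces on $S$ by
$$(r\otimes l)\{\omega\}=r\otimes l\{\omega\}\qquad(\omega\in\mathsf BV),\tag{7}$$
and then $\chi(f\{\omega\})=\chi(f)\{\omega\}$.

For $\phi\in S_p$ of type $(m,p)$, let $\tilde\phi\in E$ be $\phi\otimes1$ on $P_N$ for $N\ge m$, and zero for $N<m$. This gives maps $S_p\to E_p$ compatible with increasing $p$. For $g\in V_q$ of type $(n,q)$ with $n\ge1$, let $h_g\in E$ act on $P_N$ by
$$h_g=\sum_{i=0}^{N-n}1_M\otimes\bar g^{(i)}\otimes1.$$

**Lemma 4.** *Let $\phi\in S_p$ and $\psi\in S_q$, and let $g$ be as above. Then:*

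1. *$\tilde\phi\tilde\psi=\widetilde{\phi\psi}$ in $E_{p+q}$.*
2. *$[\tilde\phi,h_g]=\widetilde{\phi\{g\}}$ in $E_{p+q}$.*
3. *$[d_P,\tilde\phi]=\widetilde{d\phi}$ in $E_p$, where, with the commutator taken in $S$,*
$$d\phi:=[\chi\gamma,\phi]-(-1)^{|\phi|}\phi\{\gamma^2\}\in S_p.\tag{8}$$

*Proof.* Let $\phi$ and $\psi$ have types $(m,p)$ and $(n,q)$. The right sides have $m+n$, $m+n-1$ and $m+1$ inputs respectively. On shorter words, both sides vanish in the stated quotient for degree reasons. So we consider only words of at least these lengths. Part 1 is then clear.

For part 2, the operators $\phi$ and $\bar g^{(m+j)}$ act on disjoint letters when $j\ge0$. Hence
$$\phi\,\bar g^{(m+j)}=(-1)^{|\phi||\bar g|}\,\bar g^{(p+j)}\phi.$$
These terms cancel in the commutator, and the remaining terms are those of (W2).

For part 3, formula (6) gives $d_P=\widetilde{\chi\gamma}+h_{\gamma^2}+d''$. On words of length at least $m+1$, the operators $d''$ and $\tilde\phi$ act on disjoint factors, so $[d'',\tilde\phi]=0$. Now apply parts 1 and 2. ∎

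**Lemma 5.** *Formula (8) makes $S$ a dg algebra and $\chi:V\to S^{\rm op}$ a dg algebra map. The maps $Y\to E$ and $S\to\widehat E$ are injective quasi-isomorphisms of dg algebras. Each $S_p\to E_p$ is a map of dg $Y$-bimodules.*

*Proof.* The complex $P/P_{<p}$ is a resolution of $M\otimes_\Lambda\Omega^p=M\otimes U^p$. Since $P$ is a right bounded complex of projectives, the second map in
$$S_p\longrightarrow E_p\longrightarrow\operatorname{Hom}_\Lambda(P,M\otimes_\Lambda\Omega^p)$$
is a quasi-isomorphism. The composite is bijective. By Lemma 4, $S_p$ is therefore a subcomplex of $E_p$, and the inclusion is a quasi-isomorphism.

Taking $p=0$, or passing to the colimit, gives the assertions on $Y$ and $S$. The algebra $Y$ preserves $P_{<p}$, so $E_p$ is a $Y$-bimodule, and $S_p\to E_p$ is a bimodule map by Lemma 4(1). Finally, commutators in $S$ and $S^{\rm op}$ differ by a minus sign, so (W4) and (8) give $d\chi=\chi\delta$. ∎

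## 5. The morphism

**Proposition 6.** *The braces (7) and $t=\chi\tau$ satisfy (a)–(d) for $K=\mathsf BV$ and $T=S^{\rm op}$. Hence there is a $B_\infty$-morphism $F:V\to C(S)$ with linear part (3), where $t(sf)=\chi f$.*

*Proof.* By Wang's theorem and Lemma 2, conditions (a)–(d) hold for $V$. The dg algebra map $\chi$ commutes with braces, so (a) and the second half of (d) pass to $T$. Condition (b) and the first half of (d) hold on $L^{\rm op}\subset V$. By (7) they hold on $T=R\otimes L^{\rm op}$.

Both sides of (c) are derivations along the algebra map $\alpha$. They agree on $\chi(V)$, which contains $1\otimes L$. It remains to compare them on $r\in R$. We have $\alpha(r)=r\epsilon$, and $dr=-[\chi\gamma,r]$ in $T$. Therefore
$$\partial_t\alpha(r)-\alpha(dr)=\big[\chi\circ(\alpha_V(\gamma)-\gamma\epsilon-\tau),\ r\epsilon\big].$$
By (W3), the first entry takes values in $1\otimes L$, which commutes with $R$. So the commutator is zero. Now apply Corollary 3. ∎

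We now pass from $S$ to the singularity category. Let $\mathcal M$ be the dg category of right bounded complexes of finitely generated projective right $\Lambda$-modules with bounded cohomology. Then $\mathbf S_{\rm dg}(A)$ is the dg quotient of $\mathcal M$ by the bounded complexes.

Let $q:\mathcal M\to\mathcal S$ be the quotient by the ideal of maps with finitely many nonzero components. This is Vogel's model of the singularity category. The functor $q$ factors through $\mathbf S_{\rm dg}(A)$, and $\mathbf S_{\rm dg}(A)\to\mathcal S$ is a quasi-equivalence. Indeed, in both categories the cohomology of the morphism complex from $Q$ to $Q'$ is $\varinjlim_pH^*\operatorname{Hom}_\Lambda(Q,\sigma_{\le-p}Q')$; see [CW2, Lemma 2.1 and §4].

We have $\mathcal M(P,P)=E$ and $\mathcal S(P,P)=\widehat E$. Every simple module is a summand of $M$, so $P$ generates both $H^0\mathcal M$ and $H^0\mathcal S$ as thick subcategories. By Lemma 5, the dg functors $Y\to\mathcal M$ and $S\to\mathcal S$ are Morita equivalences.

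A dg functor $G:\mathcal A\to\mathcal B$ that is a Morita equivalence gives quasi-isomorphisms
$$C(\mathcal A)\longrightarrow C(\mathcal A,\mathcal B)\longleftarrow C(\mathcal B).$$
The resulting identification of Hochschild cohomologies lifts to $\mathrm{Ho}(B_\infty)$ [K2]. This is immediate when one of the two maps is surjective. In that case the pairs $(c,c')$ with $Gc=c'G$ form a brace $B_\infty$-algebra, and both projections are strict quasi-isomorphisms.

The surjective case covers both $S\to\mathcal S$ and $\mathbf S_{\rm dg}(A)\to\mathcal S$. We define
$$F_A:\quad V\xrightarrow{\ F\ }C(S)\cong C(\mathcal S)\cong C(\mathbf S_{\rm dg}(A)).\tag{9}$$

## 6. The induced map is Keller's map

We recall $\eta_A$ from [K3, §2], using $\mathcal S$ as the model of the dg quotient. Morphisms in derived categories may have any degree.

A complex $X$ of $\Lambda$-bimodules gives the $\mathcal M$-bimodule
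$$\mathcal E(X)(Q,Q')=\operatorname{Hom}_\Lambda(Q,Q'\otimes_\Lambda X).$$
The functor $\mathcal E$ preserves quasi-isomorphisms, and $\mathcal E(\Lambda)$ is the diagonal bimodule $I_{\mathcal M}$. Let $q^*:\mathbf D(\mathcal M^e)\to\mathbf D(\mathcal S^e)$ be the left adjoint of the restriction functor $q_*$. Since $q$ is a localization, the map $q:I_{\mathcal M}\to q_*I_{\mathcal S}$ is adjoint to an isomorphism $\theta:q^*I_{\mathcal M}\to I_{\mathcal S}$.

Fix a cocycle $f\in V_p$ of type $(m,p)$. Increasing $p$ if necessary, assume $m\ge1$. The image of $1\in V_0$ in $V_p$ is the cocycle $\pi_p$. Both $f$ and $\pi_p$ define morphisms $\Lambda\simeq\mathrm{Bar}\to\Omega^p$, and $[f]$ is the fraction $\pi_p^{-1}f$ in the singularity category of $\Lambda^e$. The morphism $q^*\mathcal E(\pi_p)$ is invertible, and by definition
$$\eta_A[f]=\theta\circ\big(q^*\mathcal E(\pi_p)\big)^{-1}\circ q^*\mathcal E(f)\circ\theta^{-1}.\tag{10}$$

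To compute this, consider deconcatenation $\Delta:P\to P\otimes_\Lambda\mathrm{Bar}$,
$$\Delta(x\otimes u_1\cdots u_N\otimes a)=\sum_{i=0}^N(x\otimes u_1\cdots u_i\otimes1)\otimes(1\otimes u_{i+1}\cdots u_N\otimes a).$$
It is a chain map and a section of the augmentation $P\otimes_\Lambda\mathrm{Bar}\to P$. It commutes with $Y$, which acts on initial letters. Hence the cap product
$$c_f=(1\otimes f)\Delta:P\longrightarrow P\otimes_\Lambda\Omega^p$$
is a closed map of $Y$-$\Lambda$-bimodules.

By the second bijection in (4), $c_{\pi_p}$ induces an isomorphism $P/P_{<p}\cong P\otimes_\Lambda\Omega^p$. We use it to identify these two dg bimodules. Then $c_f$ is an element of $E_p$. We regard it as a Hochschild cocycle of $Y$ supported on the empty word.

**Lemma 7.** *The restriction map $\operatorname{res}:\mathrm{HH}^*(\mathcal S,\mathcal S)\to\mathrm{HH}^*(Y,\widehat E)$ is bijective, and $\operatorname{res}\eta_A[f]=[c_f]$.*

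*Proof.* The map $\operatorname{res}$ is the composite of the bijections
$$\operatorname{Hom}^*(I_{\mathcal S},I_{\mathcal S})\cong\operatorname{Hom}^*(I_{\mathcal M},q_*I_{\mathcal S})\cong\operatorname{Hom}^*_{\mathbf D(Y^e)}(Y,\widehat E).$$
The first comes from $\theta$ and adjunction. The second comes from evaluation at $(P,P)$, which is an equivalence $\mathbf D(\mathcal M^e)\to\mathbf D(Y^e)$.

Since $\Delta$ is a section of the augmentation, this equivalence sends $\mathcal E(f)$ to the map $E\to E_p$, $e\mapsto c_fe$. In particular it sends $\mathcal E(\pi_p)$ to the projection $E\to E_p$. The projection $E_p\to\widehat E$ therefore corresponds to a morphism $\beta:\mathcal E(\Omega^p)\to q_*I_{\mathcal S}$ with $\beta\circ\mathcal E(\pi_p)=q$.

It follows that the adjoint of $\beta$ is $\theta\circ(q^*\mathcal E(\pi_p))^{-1}$. By (10), $\eta_A[f]\circ\theta$ is adjoint to $\beta\circ\mathcal E(f)$. Evaluated at $(P,P)$, the latter is the bimodule map $Y\to\widehat E$ that sends $1$ to $c_f$. ∎

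**Lemma 8.** *The restriction of $F_1f$ to $Y$ is cohomologous to $c_f$ in $C(Y,\widehat E)$.*

*Proof.* By (3), this restriction takes values in $S_p$. By Lemma 5 we may regard it as a cocycle in $C(Y,E_p)$.

Regard $h_f$ as a cochain supported on the empty word. Its coboundary has two components. For $y\in Y$, they are
$$(\partial_\tau h_f)(1)=[d_P,h_f],\qquad(\partial_\tau h_f)(sy)=-(-1)^{(|f|-1)(|y|-1)}[\tilde y,h_f].$$
By Lemma 4(2) and (3), the second equals $(F_1f)(sy)$. So the cocycle $F_1f-\partial_\tau h_f$ is supported on the empty word, with value
$$z=\widetilde{\chi f}-[d_P,h_f]\in E_p.$$
The cocycle condition implies that $z:P\to P/P_{<p}$ is $Y$-linear. We claim that $z=c_f$.

Both maps vanish on $P_{<m}$ for degree reasons. Next let $x\otimes u\otimes1\in P_m$, and write $f(u)=\sum a\otimes v$. For each summand, define $v'\in U^p\otimes\Lambda$ by the following equation in $\mathrm{Bar}$:
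$$d(1\otimes s\bar a\otimes v\otimes1)=a\otimes v\otimes1-1\otimes v'.$$
Applying $\pi_p$ gives $\sum\pi_p(1\otimes v')=f(u)$. Since $h_f$ vanishes on $P_{m-1}$,
$$z(x\otimes u\otimes1)=\sum\big(xa\otimes v\otimes1-d_P(x\otimes s\bar a\otimes v\otimes1)\big)=\sum x\otimes v'.$$
Under our identification this is $(x\otimes1)\otimes f(u)=c_f(x\otimes u\otimes1)$. So $z=c_f$ on $P_m$.

Finally let $\zeta\in P_{m+j}$. For every $y\in Y$ of type $(j,0)$ we have $\tilde y\zeta\in P_m$, and hence
$$\tilde y\,(z-c_f)(\zeta)=\pm(z-c_f)(\tilde y\zeta)=0.$$
As $y$ runs through $\operatorname{Hom}(M\otimes U^j,M)$, the maps $\tilde y:P_{p+j}\to P_p$ have zero common kernel. Hence $(z-c_f)(\zeta)=0$, which proves the claim. ∎

**Proof of the Theorem.** By (9), $\operatorname{res}H^*(F_A)[f]$ is the class of the restriction of $F_1f$ to $Y$. By Lemmas 7 and 8, this class is $\operatorname{res}\eta_A[f]$. Since $\operatorname{res}$ is injective, $H^*(F_A)=\eta_A$.

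If $A/\operatorname{rad}A$ is separable, then $\eta_A$ is bijective by Keller's theorem. Hence $F$ is a $B_\infty$-quasi-isomorphism, and $F_A$ is an isomorphism in $\mathrm{Ho}(B_\infty)$. A product of matrix algebras over $k$ is separable, so this applies to every split algebra. ∎
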